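\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{Confidence Sets Based on Convexly Penalized Estimators in Gaussian
Regression with Arbitrary Design}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the finite-sample infimal coverage probability of confidence sets
of fixed shape that are centered at a penalized least squares estimator. In the
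known-variance case, for every design, every convex penalty and every convex
shape, it equals the coverage probability obtained from the least squares
estimator after a least favorable constant shift. For the LASSO this was known
under a condition that ties the shape to the design and that fails for
intervals for a single coefficient when the regressors are correlated. As
consequences, we find the shortest interval for any estimable contrast, show
that the convex set of smallest average width is unique and symmetric, and
identify the set of smallest volume when the tuning is moderate. In the
unknown-variance case the formula remains exact for intervals and for the usual
ellipsoids, but can fail for rectangles. The proofs rest on an inequality for
proximal maps of Gaussian vectors.

\emph{MSC Subject Classifications:} Primary 62F25; secondary 62J07, 60E15.

\emph{Keywords}: penalized maximum likelihood, LASSO, convex penalty,
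confidence set, coverage probability, proximal map, Langevin diffusion.
\end{abstract}

\section{Introduction}

The distribution of a penalized maximum likelihood (least squares) estimator
such as the LASSO (Tibshirani (1996)) depends on the unknown parameter in a
complicated way. A confidence set centered at such an estimator must therefore
be calibrated by its infimal coverage probability. P\"{o}tscher and Schneider
(2010) did this for orthogonal regressors. Their main result, Theorem 5, shows
for the LASSO, hard-thresholding and the adaptive LASSO that the shortest
fixed-width interval of a given level is unique and symmetric, and it gives an
equation for the length. Schneider (2016) extended the analysis to componentwise
thresholding of the least squares estimator in non-orthogonal designs, where
soft-thresholding is no longer the LASSO. For the adaptive LASSO with correlated
regressors, Amann and Schneider (2023) obtained asymptotic results.

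For the LASSO with correlated regressors, the strongest finite-sample result we
know of is Theorem 1 of Ewald and Schneider (2018). They consider designs of
full column rank and sets for the entire parameter vector. If the shape of the
set satisfies their Condition A, which involves the design, the infimal coverage
probability is the smallest of finitely many normal probabilities, one for each
sign pattern of the coefficients. [Kramlinger, Schneider and Krivobokova (2023)
carry this over to ellipsoids in linear mixed models.] Condition A holds for the
least squares ellipsoid. It fails for the strip that corresponds to an interval
for one of two correlated coefficients, and Ewald and Schneider obtain an
interval for this case by inscribing a smaller set in the strip. They also leave
open which shape has the smallest volume.

We show that in Gaussian regression \emph{every convex shape} obeys the formula,
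for \emph{every design} and \emph{every convex penalty} (Theorem \ref{main}).
This covers intervals for single coefficients, simultaneous intervals and
regions for subvectors, as well as estimable functions in designs with more
regressors than observations. We then extend the LASSO part of the theorem of
P\"{o}tscher and Schneider (2010) to this generality, both for intervals and for
sets in several dimensions (Theorem \ref{short}). When the variance is
estimated, we find the exact shortest interval and show by an example that the
general formula does not carry over. Three questions are not settled here: the
coverage for non-convex penalties with correlated regressors, the set of
smallest volume for large tuning parameters, and the exact coverage for general
shapes when the variance is estimated. For the last of these we give two-sided
bounds.

Section 2 introduces the model and the estimators. Sections 3 and 4 treat the
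known-variance and the unknown-variance case. The proofs are collected in the
Appendix.

\section{The Model and Estimators}

Let $y=X\theta +u$, where $X$ is a nonrandom $n\times k$ matrix of rank
$r\geq 1$, $\theta \in \R^{k}$, and $u\sim N(0,\sigma ^{2}I_{n})$. We allow
$r<k$. Let $J:\R^{k}\rightarrow (-\infty ,\infty ]$ be convex, lower
semicontinuous and not identically $\infty $. The estimator $\hat{\theta}$ is
any minimizer of
\begin{equation}
\tfrac{1}{2}\Vert y-X\vartheta \Vert ^{2}+\sigma ^{2}J(\vartheta /\sigma ).
\label{objective}
\end{equation}
We assume that a minimizer exists for every $y$, as is the case if $r=k$ or if
$J$ is a norm. The scaling makes the estimator scale equivariant. The LASSO
corresponds to $J(\vartheta )=\sum_{j}\lambda _{j}|\vartheta _{j}|$ with
$\lambda _{j}\geq 0$. The group LASSO, the fused LASSO, SLOPE and the elastic
net are further examples. If $m=n-r\geq 1$, let
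$\hat{\sigma}^{2}=\Vert y-XX^{+}y\Vert ^{2}/m$, where $^{+}$ denotes the
Moore--Penrose inverse. The feasible estimator $\tilde{\theta}$ minimizes
(\ref{objective}) with $\hat{\sigma}$ in place of $\sigma $.

The parameter of interest is $A\theta $, where $A$ is a $q\times k$ matrix of
rank $q$ whose rows lie in the row space of $X$. Then $A\hat{\theta}$ and
$A\tilde{\theta}$ do not depend on the choice of the minimizer. Throughout,
\begin{equation*}
W\sim N(0,V),\qquad V=A(X^{\prime }X)^{+}A^{\prime },
\end{equation*}
so that $\sigma W$ is distributed as the error of the least squares estimator of
$A\theta $. We write $\phi _{V}$ for the density of $W$ and $\Phi $ for the
standard normal distribution function.

Let $J^{\ast }(g)=\sup_{\vartheta }(g^{\prime }\vartheta -J(\vartheta ))$, and
let $\dom$ denote the set on which a function is finite. The \emph{bias set} is
the nonempty closed convex set
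\begin{equation*}
\B=\operatorname{cl}\left\{ A(X^{\prime }X)^{+}g:\;g\in \dom J^{\ast }\cap
\operatorname{span}(X^{\prime })\right\} \subseteq \R^{q}.
\end{equation*}
If $J$ is a seminorm, then $\dom J^{\ast }=\{g:g^{\prime }\vartheta \leq
J(\vartheta )\text{ for all }\vartheta \}$, and $\B$ is compact and symmetric.
For compact $\B$ we denote by $\mathcal{E}$ the closure of its set of extreme
points.

\section{Confidence Sets: Known-Variance Case}

We consider the sets $A\hat{\theta}-\sigma M$, where $M\subseteq \R^{q}$ is a
nonrandom Borel set. By equivariance the infimal coverage probability
\begin{equation*}
p_{\ast }(M)=\inf_{\theta \in \R^{k}}P_{\theta ,\sigma }\big(A\theta \in
A\hat{\theta}-\sigma M\big)
\end{equation*}
does not depend on $\sigma $, and we set $\sigma =1$.

\subsection{Infimal coverage probabilities in finite samples}

\begin{theorem}
\label{main}For every design $X$, every convex penalty $J$ as in Section 2, and
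every convex Borel set $M\subseteq \R^{q}$,
\begin{equation}
p_{\ast }(M)=\inf_{b\in \B}P(W-b\in M).  \label{formula}
\end{equation}
If $\B$ is bounded, the infimum on the right is attained at an extreme point of
$\B$.
\end{theorem}

For the LASSO with $r=k$, the bias set is the image of the cube $[-1,1]^{k}$
under $A(X^{\prime }X)^{-1}\Lambda $, where
$\Lambda =\operatorname{diag}(\lambda _{1},\ldots ,\lambda _{k})$. This gives
the following special case.

\begin{corollary}
\label{lasso}For the LASSO with $r=k$ and every convex Borel set $M$,
\begin{equation*}
p_{\ast }(M)=\min_{d\in \{-1,1\}^{k}}P\big(W-A(X^{\prime }X)^{-1}\Lambda d\in
M\big).
\end{equation*}
\end{corollary}

The penalized estimator of $A\theta $ differs from the least squares estimator
by a random element of $-\B$. By itself this only gives the lower bound
$P(W-b\in M\text{ for all }b\in \B)$. Theorem \ref{main} says that the
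dependence of the shift on the data does no more harm than the worst constant
shift. It is a consequence of the following inequality, which we have not found
in the literature.

\begin{proposition}
\label{key}Let $\psi :\R^{r}\rightarrow (-\infty ,\infty ]$ be convex, lower
semicontinuous and not identically $\infty $, and let
\begin{equation}
\tau (z)=\operatorname*{argmin}_{t\in \R^{r}}\left\{ \psi (t)+\tfrac{1}{2}\Vert
t-z\Vert ^{2}\right\}  \label{prox}
\end{equation}
be its proximal map. If $Z\sim N(0,I_{r})$, then for every convex Borel set
$C\subseteq \R^{r}$,
\begin{equation*}
P(Z-\tau (Z)\in C)\geq \inf_{t\in \dom\psi }P(Z-t\in C).
\end{equation*}
\end{proposition}

The proof couples smoothed versions of the laws of $Z-t$ given $Z-t\in C$, for
all $t$ at once, so that the resulting random function of $t$ is $1$-Lipschitz.
It then counts the solutions of a random fixed point equation. The coupling is
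the familiar synchronous coupling of Langevin diffusions, which Khudiakova, Maas
and Pedrotti (2024) use in the same way for a pair of measures. Klartag and
Lehec (2025) construct a different simultaneous coupling of exponential tilts.
The counting step is an argument of Kac--Rice type; see Aza\"{\i}s and Wschebor
(2009).

\begin{remark}
(i) Condition A of Ewald and Schneider (2018), for $A=I_{k}$, requires the
following. Whenever $x\in M$ and $d\in \{-1,1\}^{k}$, the set $M$ contains every
$z$ with $d_{j}z_{j}\leq 0$ and $d_{j}(X^{\prime }Xx)_{j}\leq d_{j}(X^{\prime
}Xz)_{j}$ for all $j$. If $k=2$ and $(X^{\prime }X)_{12}>0$, then
$x=(0,t)^{\prime }$ with $t>0$ forces $(\varepsilon t,0)^{\prime }\in M$ for an
$\varepsilon >0$ that does not depend on $t$. Hence no strip
$\{|x_{1}|\leq a\}$ qualifies. On the other hand, their theorem admits some
non-convex sets and does not need normal errors, so it is not contained in ours.

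(ii) Convexity of $M$ cannot be dropped. For soft-thresholding in the location
model and $M=\R\setminus \{0\}$, the right-hand side of (\ref{formula}) is $1$,
whereas the coverage probability at $\theta =0$ is less than $1$.

(iii) Convexity of $J$ cannot be dropped. In the location model,
hard-thresholding and the adaptive LASSO with threshold $\eta _{n}$ differ from
the sample mean by at most $\eta _{n}$. Yet, by Propositions 2 and 3 of
P\"{o}tscher and Schneider (2010), the infimal coverage probability for
$M=[-a,a]$, $a>0$, is strictly smaller than (\ref{formula}) with
$\B=[-\eta _{n},\eta _{n}]$.

(iv) If $\B$ is unbounded, as for ridge regression or the elastic net, then
(\ref{formula}) shows that every bounded $M$ has infimal coverage probability
zero.
\end{remark}

\subsection{Symmetric sets are smallest}

In several dimensions there is more than one substitute for length. One is the
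volume. Another is the average width
\begin{equation*}
\ell _{\omega }(M)=\int \Big(\max_{x\in M}v^{\prime }x-\min_{x\in M}v^{\prime
}x\Big)\,\omega (dv),
\end{equation*}
where $\omega $ is a finite measure on the unit sphere whose support spans
$\R^{q}$. The uniform distribution gives the mean width. Unit masses at the
coordinate vectors give the total length of the simultaneous intervals that $M$
induces.

\begin{theorem}
\label{short}Suppose that $J$ is even and $\B$ is bounded, as holds for every
seminorm. Let $0<\delta <1$.

(a) Let $q=1$ and $A=c^{\prime }$, and write $\B=[-\beta ,\beta ]$ and
$V=\xi ^{2}$. For $a_{1},a_{2}\geq 0$, the interval
$[c^{\prime }\hat{\theta}-a_{1},c^{\prime }\hat{\theta}+a_{2}]$ has infimal
coverage probability
\begin{equation}
\Phi \left( \frac{\min (a_{1},a_{2})-\beta }{\xi }\right) -\Phi \left(
\frac{-\max (a_{1},a_{2})-\beta }{\xi }\right) .  \label{interval}
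\end{equation}
Among the intervals for which this is at least $\delta $, exactly one is
shortest. It has $a_{1}=a_{2}=a^{\ast }$, where $a^{\ast }$ is the unique
solution of
\begin{equation}
\Phi ((a-\beta )/\xi )-\Phi ((-a-\beta )/\xi )=\delta .  \label{length}
\end{equation}
If $J$ is a seminorm, then $\beta =\inf \{J(v):X^{\prime }Xv=c\}$.

(b) Among all compact convex sets $M$ with $p_{\ast }(M)\geq \delta $, exactly
one minimizes $\ell _{\omega }$. It satisfies $M=-M$ and $p_{\ast }(M)=\delta $.
If $\omega $ is concentrated on the coordinate vectors, it is a box.

(c) Suppose that $b^{\prime }V^{-1}b\leq 1$ for all $b\in \B$. For a finite
measure $\pi $ on $\mathcal{E}$ let $h_{\pi }(x)=\int \phi _{V}(x+b)\,\pi (db)$.
The concave functional
\begin{equation}
\pi \mapsto \delta \,\pi (\mathcal{E})-\int (h_{\pi }(x)-1)_{+}\,dx
\label{dual}
\end{equation}
has a maximizer $\pi $. The set $N=\{h_{\pi }\geq 1\}$ is compact, convex and
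symmetric, and $p_{\ast }(N)=\delta $. Among all closed sets $M$, convex or not,
with $p_{\ast }(M)\geq \delta $, the set $N$ has the smallest volume, and it is
the only such set up to null sets.
\end{theorem}

In the location model with $J(\vartheta )=n\eta _{n}|\vartheta |$ we have
$\beta =\eta _{n}$ and $\xi =n^{-1/2}$, so part (a) reduces to Theorem 5(a) of
P\"{o}tscher and Schneider (2010). Equation (\ref{length}) also determines the
fixed-length interval around a \emph{linear} estimator with standard deviation
$\xi $ and maximal bias $\beta $; see Donoho (1994) and Armstrong and Koles\'{a}r
(2018). Part (a) shows that the nonlinearity of $\hat{\theta}$ has no further
cost.

Part (c) answers the question of Ewald and Schneider (2018) about the optimal
shape when the bias is at most one standard deviation in every direction. Beyond
this range the answer can be of a different kind.

\begin{proposition}
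\label{sharp}Let $X=A=I_{2}$, $J(\vartheta )=\eta |\vartheta _{1}|$ and
$0<\delta <1$, so that $\max_{b\in \B}b^{\prime }V^{-1}b=\eta ^{2}$. For all
$\eta >1$ sufficiently close to $1$, there is a closed set of smallest volume
subject to $p_{\ast }(M)\geq \delta $, and no such set is convex.
\end{proposition}

\subsubsection{Asymptotic behavior of the length}

Let $X$, $J$ and $c$ vary with $n$ in any way compatible with Theorem
\ref{short}(a). If $\beta /\xi \rightarrow e<\infty $, then (\ref{length}) shows
that $a^{\ast }/\xi $ converges to the solution of
$\Phi (a-e)-\Phi (-a-e)=\delta $. If $\beta /\xi \rightarrow \infty $, the
second term in (\ref{length}) tends to zero, and
\begin{equation*}
a^{\ast }=\beta +\xi \,\Phi ^{-1}(\delta )+o(\xi ).
\end{equation*}
For the LASSO with $\lambda _{j}=n\eta _{n}$ and $r=k$ we have
$\beta =\eta _{n}\Vert (X^{\prime }X/n)^{-1}c\Vert _{1}$. For example, with two
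standardized regressors of correlation $\varrho $, the interval for either
coefficient has $\beta =\eta _{n}/(1-|\varrho |)$ and
$\xi ^{2}=1/(n(1-\varrho ^{2}))$.

\section{Confidence Sets: Unknown-Variance Case}

In this section $m=n-r\geq 1$ and $\B$ is bounded. Let $\tilde{p}_{\ast }(M)$ be
the infimal coverage probability of $A\tilde{\theta}-\hat{\sigma}M$, which again
does not depend on $\sigma $. Let $S$ be independent of $W$ with
$mS^{2}\sim \chi _{m}^{2}$, and put
\begin{equation*}
G_{s}(b)=P(W/s-b\in M),\qquad s>0.
\end{equation*}
We denote by $T_{m}$ the distribution function of the $t$-distribution with $m$
degrees of freedom.

\begin{theorem}
\label{unknown}Let $M$ be a convex Borel set.

(a) We have
\begin{equation}
E\Big[\min_{b\in \mathcal{E}}G_{S}(b)\Big]\leq \tilde{p}_{\ast }(M)\leq
\min_{b\in \mathcal{E}}P(W/S-b\in M).  \label{sandwich}
\end{equation}

(b) The two bounds coincide if $q=1$, and also if $M$ is an ellipsoid of the
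form $\{x:(x-x_{0})^{\prime }V^{-1}(x-x_{0})\leq \rho \}$. If $J$ is even,
Theorem \ref{short}(a) holds for the intervals
$[c^{\prime }\tilde{\theta}-\hat{\sigma}a_{1},c^{\prime }\tilde{\theta}
+\hat{\sigma}a_{2}]$ with $T_{m}$ in place of $\Phi $.

(c) We have $|\tilde{p}_{\ast }(M)-p_{\ast }(M)|\leq (q/(2m))^{1/2}$.
\end{theorem}

The bound in (c) does not involve the design, the penalty or the shape. In
particular, it applies in every tuning regime.

The upper bound in (\ref{sandwich}) is the natural analogue of (\ref{formula}),
and Ewald and Schneider (2018) state a formula of this type under Condition A.
One might expect it to be exact for all convex sets. It is not, even for
symmetric rectangles of high level.

\begin{proposition}
\label{counter}For every $m\geq 1$ and $0<\delta <1$ there are a design with
$k=r=q=2$, a matrix $A$, a LASSO penalty and a symmetric rectangle $M$ such that
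\begin{equation*}
\delta <\tilde{p}_{\ast }(M)<\min_{b\in \mathcal{E}}P(W/S-b\in M).
\end{equation*}
\end{proposition}

The reason is that the least favorable sign pattern can change with
$\hat{\sigma}$, and for a suitable $\theta $ the signs of $\tilde{\theta}$
change along with it. For general shapes it is therefore the lower bound in
(\ref{sandwich}) that should be used for calibration.

\appendix

\section{Appendix}

We set $\sigma =1$ and first express the estimators through a proximal map.
Write $X=QR$, where $Q^{\prime }Q=I_{r}$ and $R$ is $r\times k$ of rank $r$.
Then $A=LR$ for a $q\times r$ matrix $L$. Since
$R(R^{\prime }R)^{+}R^{\prime }=I_{r}$, we have $LL^{\prime }=V$ and
$A(X^{\prime }X)^{+}R^{\prime }t=Lt$ for all $t\in \R^{r}$. Put
\begin{equation*}
\mu =R\theta ,\qquad Z=Q^{\prime }u\sim N(0,I_{r}),\qquad \psi (t)=J^{\ast
}(R^{\prime }t).
\end{equation*}
Then $\mu $ ranges over all of $\R^{r}$, $\B$ is the closure of $L\dom\psi $,
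and we may take $W=LZ$.

Let $t=Q^{\prime }y-R\hat{\theta}$. The first-order condition for
(\ref{objective}) is $R^{\prime }t\in \partial J(\hat{\theta})$. It gives
$\hat{\theta}\in \partial J^{\ast }(R^{\prime }t)$, and hence
$Q^{\prime }y-t=R\hat{\theta}\in \partial \psi (t)$. Thus $\psi $ is not
identically $\infty $, and $t=\tau (Q^{\prime }y)$ with $\tau $ as in
(\ref{prox}). The variable $S=\hat{\sigma}$ is independent of $Z$, and
$\tilde{\theta}/S$ is the estimator $\hat{\theta}$ computed from $y/S$.
Therefore
\begin{equation}
A(\hat{\theta}-\theta )=L\big(Z-\tau (\mu +Z)\big),\qquad
\frac{A(\tilde{\theta}-\theta )}{S}=L\Big(\frac{Z}{S}-\tau \Big(\frac{\mu
+Z}{S}\Big)\Big).  \label{rep}
\end{equation}

We use two classical results repeatedly. First, for any proximal map $\tau $,
both $\tau $ and $U(z)=z-\tau (z)$ are $1$-Lipschitz and are gradients of convex
functions (Moreau (1965)). Hence, for almost every $z$, the derivative
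$D\tau (z)$ exists and is symmetric with eigenvalues in $[0,1]$. Second, if
nonnegative measurable functions satisfy $f((x+x^{\prime })/2)^{2}\geq
f_{0}(x)f_{1}(x^{\prime })$ for all $x,x^{\prime }$, then
$(\int f)^{2}\geq \int f_{0}\int f_{1}$. This is the Pr\'{e}kopa--Leindler
inequality (Pr\'{e}kopa (1973)). It implies that the continuous function $G_{s}$
is log-concave when $M$ is convex.

\bigskip

\noindent \textbf{Proof of Proposition \ref{key}: }Let $\phi $ be the density of
$Z$. In Steps 1--3 we assume that $\dom\psi $ is bounded, and we denote its
closure by $K$. Note that $\tau $ takes its values in $K$.

Step 1: Let $H\geq 0$ be a convex $C^{2}$ function on $\R^{r}$ with bounded first
and second derivatives. Define
\begin{equation*}
g(t)=Ee^{-H(Z-t)},\qquad \nu _{t}(x)=e^{-H(x)}\phi (x+t)/g(t).
\end{equation*}
The function $g$ is continuous and positive, and $\nu _{t}$ is a probability
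density. By Lemma \ref{coupling} below there is a random $1$-Lipschitz map
$Y:\R^{r}\rightarrow \R^{r}$ such that $Y(t)$ has density $\nu _{t}$ for every
$t$. Fix a realization of $Y$ and consider the Lipschitz map
\begin{equation*}
\Psi (z)=U(z)-Y(\tau (z)).
\end{equation*}
It has two properties.

First, $\Psi $ is onto. The map $z-\Psi (z)=\tau (z)+Y(\tau (z))$ is continuous
and bounded. So for each $x$, the map $z\mapsto x+z-\Psi (z)$ has a fixed point
by Brouwer's theorem, and at this point $\Psi (z)=x$.

Second, $|\det D\Psi |\leq 1$ almost everywhere. For almost every $z$, both
$\tau $ and $\Psi $ are differentiable at $z$, and $D\tau (z)$ has an
orthonormal basis of eigenvectors $e_{i}$ with eigenvalues
$\alpha _{i}\in \lbrack 0,1]$. Since $Y$ is $1$-Lipschitz, as $h\downarrow 0$ we
have
\begin{align*}
\Vert \Psi (z+he_{i})-\Psi (z)\Vert & \leq \Vert U(z+he_{i})-U(z)\Vert +\Vert
\tau (z+he_{i})-\tau (z)\Vert \\
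& =h(1-\alpha _{i})+h\alpha _{i}+o(h).
\end{align*}
Thus $\Vert D\Psi (z)e_{i}\Vert \leq 1$ for every $i$, and Hadamard's inequality
gives the claim.

Step 2: The area formula (Evans and Gariepy (1992), Section 3.3) states that
$\int_{F}|\det D\Psi |\,dz=\int \#(F\cap \Psi ^{-1}\{x\})\,dx$ for a Lipschitz
map $\Psi $ and a measurable set $F$. Let $B_{\varepsilon }$ be the closed ball
of radius $\varepsilon \leq 1$ around the origin, and take
$F=\Psi ^{-1}(B_{\varepsilon })$. The two properties give
\begin{equation*}
\vol(B_{\varepsilon })\leq \int \boldsymbol{1}\big(\Vert U(z)-Y(\tau (z))\Vert
\leq \varepsilon \big)\,dz.
\end{equation*}
Now take the expectation over $Y$. For fixed $z$, the vector $Y(\tau (z))$ has
density $\nu _{\tau (z)}$. Using Tonelli's theorem and $U(z)+\tau (z)=z$, we
obtain
\begin{equation*}
1\leq \int \frac{1}{\vol(B_{\varepsilon })}\int_{B_{\varepsilon }}
\frac{e^{-H(U(z)+x)}\phi (z+x)}{g(\tau (z))}\,dx\,dz.
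\end{equation*}
The inner average is at most $\sup_{\Vert x\Vert \leq 1}\phi (z+x)/\min_{K}g$,
which is integrable in $z$. Letting $\varepsilon \downarrow 0$ yields
$1\leq E[e^{-H(U(Z))}/g(\tau (Z))]$. Consequently,
\begin{equation}
Ee^{-H(U(Z))}\geq \min_{t\in K}Ee^{-H(Z-t)}.  \label{smooth}
\end{equation}

Step 3: Let $C$ be compact, convex and nonempty. Let $H_{j}$ be the convolution
of $j\dist(\cdot ,C)$ with a smooth probability density supported in
$B_{1/j^{2}}$. Then $H_{j}$ satisfies the assumptions of Step 1, and
$|H_{j}-j\dist(\cdot ,C)|\leq 1/j$. Hence
$e^{-H_{j}}\geq e^{-1/j}\boldsymbol{1}_{C}$, and
$e^{-H_{j}}\rightarrow \boldsymbol{1}_{C}$ pointwise. So (\ref{smooth}) implies
the proposition for $C$.

Now let $C$ be any convex Borel set. If its interior is empty, the right-hand
side of the claim is zero. Otherwise take compact convex sets $C_{j}$ that
increase to the interior of $C$. The boundary of $C$ is a null set, so
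$P(Z-t\in C_{j})$ increases to $P(Z-t\in C)$. By Dini's theorem the convergence
is uniform on $K$. The claim for $C$ follows from the claim for the $C_{j}$.

Step 4: For general $\psi $, let $\psi _{j}$ equal $\psi $ on $B_{j}$ and
$\infty $ elsewhere, with $j$ large. Its proximal map $\tau _{j}$ satisfies
$\tau _{j}(z)=\tau (z)$ whenever $\Vert \tau (z)\Vert \leq j$. Hence
$P(Z-\tau _{j}(Z)\in C)\rightarrow P(Z-\tau (Z)\in C)$. By Step 3, each term of
this sequence is at least $\inf_{t\in \dom\psi }P(Z-t\in C)$. $\ \blacksquare $

\begin{lemma}
\label{coupling}Let $H$ and $\nu _{t}$ be as in Step 1 above. There is a random
element $Y$ of $C(\R^{r},\R^{r})$ that is $1$-Lipschitz and such that $Y(t)$ has
density $\nu _{t}$ for every $t\in \R^{r}$.
\end{lemma}

\begin{proof}
Let $(\mathsf{B}_{s})_{s\geq 0}$ be a standard Brownian motion in $\R^{r}$.
Since $\nabla H$ is Lipschitz, the equation
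\begin{equation*}
\zeta _{s}(t)=\sqrt{2}\,\mathsf{B}_{s}-\int_{0}^{s}\big(\zeta _{v}(t)+t+\nabla
H(\zeta _{v}(t))\big)\,dv
\end{equation*}
has a unique solution for every continuous path and every $t$. The difference
$\Delta _{s}=\zeta _{s}(t)-\zeta _{s}(\bar{t})$ is continuously differentiable
in $s$, and $\Delta _{0}=0$. Monotonicity of $\nabla H$ gives
\begin{equation*}
\frac{d}{ds}\Vert \Delta _{s}\Vert ^{2}\leq -2\Vert \Delta _{s}\Vert ^{2}+2\Vert
\Delta _{s}\Vert \,\Vert t-\bar{t}\Vert \leq -\Vert \Delta _{s}\Vert ^{2}+\Vert
t-\bar{t}\Vert ^{2}.
\end{equation*}
Therefore $t\mapsto \zeta _{s}(t)$ is $1$-Lipschitz for every $s$.

For fixed $t$, the process $\zeta _{s}(t)$ is the Langevin diffusion with drift
$\nabla \log \nu _{t}$. This drift is continuously differentiable and grows at
most linearly. Under these conditions the law of $\zeta _{s}(t)$ converges to
$\nu _{t}$ as $s\rightarrow \infty $ (Roberts and Tweedie (1996), Theorem 2.1).
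In particular, the sequence $\zeta _{j}(0)$, $j\in \mathbb{N}$, is tight. By the
Arzel\`{a}--Ascoli theorem, the random maps $\zeta _{j}(\cdot )$ are tight for
the topology of locally uniform convergence. Any weak limit point has the
required properties.
\end{proof}

\bigskip

\noindent \textbf{Proof of Theorem \ref{main}: }The map
$z\mapsto \tau (\mu +z)$ is the proximal map of $\psi (t)-\mu ^{\prime }t$, a
function with the same domain as $\psi $. Proposition \ref{key} with
$C=\{z:Lz\in M\}$, together with (\ref{rep}), gives
$p_{\ast }(M)\geq \inf_{\B}G_{1}$.

For the reverse inequality we may assume that $M$ is nonempty and closed.
Indeed, passing to the closure does not change $G_{1}$ and does not decrease
$p_{\ast }$. We distinguish two cases.

Case 1: $\dist(-b,M)$ is unbounded on $\B$. Let $t$ be in the relative interior
of $\dom\psi $. Then $\partial \psi (t)$ is nonempty, and for
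$\mu \in t+\partial \psi (t)$ we have $\tau (\mu )=t$. Since $U$ is
$1$-Lipschitz,
\begin{equation*}
\Vert A(\hat{\theta}-\theta )+Lt\Vert =\Vert L(U(\mu +Z)-U(\mu ))\Vert \leq
\Vert L\Vert \,\Vert Z\Vert .
\end{equation*}
The coverage probability at this $\mu $ is thus at most
$P(\Vert L\Vert \,\Vert Z\Vert \geq \dist(-Lt,M))$. The points $Lt$ are dense in
$\B$, so $p_{\ast }(M)=0$.

Case 2: $\dist(-b,M)$ is bounded on $\B$. Let $d$ be a direction of recession of
$\B$. Then $-d$ is a limit of points $x_{j}/j$ with $x_{j}\in M$, so
$M-d\subseteq M$. It follows that $G_{1}(b+d)\geq G_{1}(b)$ for all $b$. It also
follows that $M+\mathcal{L}=M$, where $\mathcal{L}$ is the lineality space of
$\B$. The set $\B_{0}=\B\cap \mathcal{L}^{\perp }$ contains no lines. Hence
every point of $\B=\B_{0}+\mathcal{L}$ is a convex combination of extreme points
of $\B_{0}$ plus a direction of recession of $\B$ (Rockafellar (1970), Theorem
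18.5). By log-concavity, $\inf_{\B}G_{1}$ equals the infimum of $G_{1}$ over the
extreme points of $\B_{0}$. Lemma \ref{limit} below now gives
$p_{\ast }(M)\leq \inf_{\B}G_{1}$.

If $\B$ is compact, $G_{1}$ has a minimizer in $\B$. This point is a convex
combination of extreme points, and by log-concavity one of them is a minimizer
as well. $\ \blacksquare $

\begin{lemma}
\label{limit}Let $\mathcal{L}$ be the lineality space of $\B$, and let $M$ be
closed, not necessarily convex, with $M+\mathcal{L}=M$. Let $b_{0}$ be in the
closure of the set of extreme points of $\B_{0}=\B\cap \mathcal{L}^{\perp }$.
Then $p_{\ast }(M)\leq P(W-b_{0}\in M)$. If $m\geq 1$, then also
$\tilde{p}_{\ast }(M)\leq P(W/S-b_{0}\in M)$.
\end{lemma}

\begin{proof}
Both bounds are continuous in $b_{0}$, and every extreme point of a closed convex
set is a limit of exposed points (Rockafellar (1970), Theorem 18.6). So we may
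assume that $b_{0}$ is the unique maximizer of $v^{\prime }b$ over $\B_{0}$, for
some $v\in \mathcal{L}^{\perp }$.

Fix $z$ and let $t_{\rho }=\tau (\rho L^{\prime }v+z)$ for $\rho >0$. This point
minimizes $\chi (t)-\rho v^{\prime }Lt$, where
$\chi (t)=\psi (t)+\Vert t-z\Vert ^{2}/2$ is bounded from below. For every
$t\in \dom\psi $ we therefore have
\begin{equation*}
v^{\prime }Lt_{\rho }\geq v^{\prime }Lt-(\chi (t)-\inf \chi )/\rho .
\end{equation*}
Let $b_{\rho }\in \B_{0}$ be the projection of $Lt_{\rho }$ on
$\mathcal{L}^{\perp }$. The last display shows that
$v^{\prime }b_{\rho }\rightarrow v^{\prime }b_{0}$ as $\rho \rightarrow \infty $.
This forces $b_{\rho }\rightarrow b_{0}$. Otherwise, for some $\varepsilon >0$,
the points of the segments $[b_{0},b_{\rho }]$ at distance $\varepsilon $ from
$b_{0}$ would accumulate at a second maximizer.

Now put $\mu =\rho L^{\prime }v$ in (\ref{rep}). For every value of $(Z,S)$, the
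two expressions there converge modulo $\mathcal{L}$ to $W-b_{0}$ and
$W/S-b_{0}$. Since $M$ is closed and $M+\mathcal{L}=M$, the claims follow from
the reverse Fatou lemma.
\end{proof}

\bigskip

\noindent \textbf{Proof of Theorem \ref{short}: }Since $J$ is even, $\B=-\B$.
Hence $p_{\ast }(-M)=p_{\ast }(M)$ for convex $M$, by Theorem \ref{main}.

(a) Here $M=[x_{0}-a,x_{0}+a]$ with $a=(a_{1}+a_{2})/2$ and
$x_{0}=(a_{1}-a_{2})/2$. We have
\begin{equation*}
G_{1}(b)=\Phi ((a-|x_{0}+b|)/\xi )-\Phi ((-a-|x_{0}+b|)/\xi ).
\end{equation*}
For $a>0$ this is strictly decreasing in $|x_{0}+b|$, whose maximum over $\B$ is
$|x_{0}|+\beta $. This gives (\ref{interval}). It also shows that $x_{0}=0$ is
the unique best choice for given $a>0$. The left-hand side of (\ref{length}) is
continuous and increases strictly from $0$ to $1$ as $a$ ranges over
$[0,\infty )$. The claims about the shortest interval follow.

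If $J$ is a seminorm, it is the support function of the compact convex set
$\dom J^{\ast }$. With $v_{0}=(X^{\prime }X)^{+}c$, the minimax theorem gives
\begin{equation*}
\beta =\max_{g\in \dom J^{\ast }}\,\inf_{Xw=0}g^{\prime
}(v_{0}+w)=\inf_{Xw=0}J(v_{0}+w).
\end{equation*}
The vectors $v_{0}+w$ with $Xw=0$ are exactly the solutions of
$X^{\prime }Xv=c$.

(b) By Theorem \ref{main}, convex sets satisfy
$|p_{\ast }(M)-p_{\ast }(M^{\prime })|\leq \phi _{V}(0)\vol(M\triangle
M^{\prime })$. So $p_{\ast }$ is continuous on the nonempty compact convex sets
in the Hausdorff metric. The functional $\ell _{\omega }$ is continuous,
additive under Minkowski addition, and positively homogeneous. Because the
support of $\omega $ spans $\R^{q}$, it is at least a positive multiple of the
diameter. Call $M$ feasible if $p_{\ast }(M)\geq \delta $. Large balls are
feasible. Since $0\in \B$, every feasible set meets a fixed ball whose
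complement has probability less than $\delta $ under $W$. Blaschke's selection
theorem therefore provides a minimizer. Every minimizer has
$p_{\ast }(M)=\delta $, since otherwise $(1-\varepsilon )M$ would be feasible
and smaller for small $\varepsilon >0$.

Suppose that $M_{0}$ and $M_{1}$ are minimizers with
$M_{1}\not\subseteq M_{0}$. The set $M=(M_{0}+M_{1})/2$ has the same value of
$\ell _{\omega }$. We use a device of Maurey (1991). Let $d(x)$ be the distance
from $x$ to $M_{0}$ in the norm $(x^{\prime }V^{-1}x)^{1/2}$. For $b\in \B$,
$x_{0}\in M_{0}$ and $x_{1}\in M_{1}$,
\begin{equation*}
\phi _{V}((x_{0}+x_{1})/2+b)^{2}\geq \phi _{V}(x_{0}+b)\,\phi
_{V}(x_{1}+b)\,e^{d(x_{1})^{2}/4}.
\end{equation*}
The set $M_{1}$ is the closure of its interior, so $d>0$ on a subset of $M_{1}$
of positive volume. The Pr\'{e}kopa--Leindler inequality gives
\begin{equation*}
P(W-b\in M)^{2}>P(W-b\in M_{0})\,P(W-b\in M_{1})\geq \delta ^{2}.
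\end{equation*}
As $\B$ is compact, $M$ is a minimizer with $p_{\ast }(M)>\delta $, a
contradiction. Thus the minimizer is unique, and it must coincide with its
reflection. If $\omega $ is concentrated on the coordinate vectors, the smallest
box containing the minimizer is feasible and has the same value of
$\ell _{\omega }$. By uniqueness it is the minimizer.

(c) The functional (\ref{dual}) is weakly continuous on sets of measures with
bounded mass, by dominated convergence. Choose a ball $B$ with
$P(W-b\in B)\geq (1+\delta )/2$ for all $b\in \B$. Then (\ref{dual}) is at most
$\vol(B)-(1-\delta )\pi (\mathcal{E})/2$. Since $\mathcal{E}$ is compact, a
maximizer $\pi $ exists.

The function $h_{\pi }$ is real analytic and vanishes at infinity. So $N$ is
compact and $\{h_{\pi }=1\}$ is a null set. Differentiate (\ref{dual}) at
$\varepsilon =0$, first when a mass $\varepsilon \geq 0$ is added at $b$, and
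then along $(1+\varepsilon )\pi $. This gives
\begin{equation}
P(W-b\in N)\geq \delta \quad \text{for all }b\in \mathcal{E},\qquad
\int_{N}h_{\pi }\,dx=\delta \,\pi (\mathcal{E}).  \label{slack}
\end{equation}
In particular $\pi \neq 0$, and equality holds in the first relation for
$\pi $-almost every $b$.

The Hessian of $\log h_{\pi }$ at $x$ is
$V^{-1/2}(\Sigma _{x}-I_{q})V^{-1/2}$. Here $\Sigma _{x}$ is the covariance
matrix of $V^{-1/2}b$ under the probability measure proportional to
$\phi _{V}(x+b)\pi (db)$. By assumption $\Vert V^{-1/2}b\Vert \leq 1$, so the
Hessian is negative semidefinite and $N$ is convex. Theorem \ref{main} and
(\ref{slack}) now give $p_{\ast }(N)=\delta $.

Let $M$ be closed, of finite volume, with $p_{\ast }(M)\geq \delta $. By Lemma
\ref{limit}, $P(W-b\in M)\geq \delta $ on $\mathcal{E}$, and thus
$\int_{M}h_{\pi }\geq \int_{N}h_{\pi }$. As in the Neyman--Pearson lemma,
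\begin{equation}
\vol(M)-\vol(N)\geq \int (\boldsymbol{1}_{M}-\boldsymbol{1}_{N})(1-h_{\pi
})\,dx\geq 0.  \label{NP}
\end{equation}
The last integral is zero only if $M\triangle N$ is a null set. Taking $M=-N$
shows that the convex bodies $N$ and $-N$ coincide. $\ \blacksquare $

\bigskip

\noindent \textbf{Proof of Proposition \ref{sharp}: }Here
$\mathcal{E}=\{(\pm \eta ,0)^{\prime }\}$. Let
\begin{equation*}
N_{\eta }=\{x:\cosh (\eta x_{1})e^{-\Vert x\Vert ^{2}/2}\geq c_{\eta }\},
\end{equation*}
where $c_{\eta }$ is chosen so that $P(W-b\in N_{\eta })=\delta $ for both
$b\in \mathcal{E}$. The constant $c_{\eta }$ is continuous in $\eta $, and
$c_{1}<1$. We have $N_{\eta }=\{h_{\pi }\geq 1\}$ for a measure $\pi $ with
equal masses at the two points, and (\ref{slack}) holds. By (\ref{NP}), every
closed $M$ with $p_{\ast }(M)\geq \delta $ either has larger volume than
$N_{\eta }$ or agrees with it up to a null set.

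For $\eta >1$, the even function $\cosh (\eta x)e^{-x^{2}/2}$ increases strictly
on an interval $[0,x_{\eta }]$ and decreases afterwards. For $\eta $ near $1$ we
have $c_{\eta }<1$. The sections of $N_{\eta }$ at fixed $x_{1}$ then have
positive length near $x_{1}=0$, with a strict local minimum at $0$. Hence
$N_{\eta }$ does not agree with a convex set up to a null set. It remains to
show that $p_{\ast }(N_{\eta })\geq \delta $.

Let $f_{\eta }(x)=P((x,W_{2})^{\prime }\in N_{\eta })$ and
$\gamma _{\eta }(x)=\Phi (x+\eta )-\Phi (x-\eta )$. The error
$\hat{\theta}_{1}-\theta _{1}$ is independent of
$\hat{\theta}_{2}-\theta _{2}=W_{2}$. Its distribution function is
$\Phi (x-\eta )+\gamma _{\eta }(x)\boldsymbol{1}(x\geq -\theta _{1})$.
Integration by parts shows that the coverage probability is
\begin{equation*}
Ef_{\eta }(\hat{\theta}_{1}-\theta _{1})=\delta -\int_{-\theta _{1}}^{\infty
}\gamma _{\eta }\,df_{\eta }.
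\end{equation*}
By symmetry we may take $-\theta _{1}\geq 0$. As a function of $-\theta _{1}$,
this expression increases on $[0,x_{\eta }]$ and then decreases to $\delta $. So
it suffices to check $\theta _{1}=0$. As $\eta \downarrow 1$, the left-hand side
at $\theta _{1}=0$ converges to its value for $\eta =1$, by dominated
convergence. That value exceeds $\delta $, because $f_{1}$ is nonincreasing and
not constant on $[0,\infty )$. $\ \blacksquare $

\bigskip

\noindent \textbf{Proof of Theorem \ref{unknown}: }(a) Given $S=s$, the
estimator $A\tilde{\theta}$ is distributed as the known-variance estimator for
the penalty $s^{2}J(\cdot /s)$, whose bias set is $s\B$. By Theorem \ref{main}
applied to $sM$, the conditional coverage probability is at least
$\min_{\mathcal{E}}G_{s}$ for every $\theta $. This gives the lower bound. The
upper bound is Lemma \ref{limit} applied to the closure of $M$.

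(b) For an ellipsoid of the stated form, and in particular for a bounded
interval, $G_{s}(b)$ is a nonincreasing function of
$(b+x_{0})^{\prime }V^{-1}(b+x_{0})$. For a half-line, $G_{s}$ is monotone, in
the same direction for all $s$. In each case a single point of $\mathcal{E}$
minimizes $G_{s}$ for all $s$, so the bounds coincide. Since
$E\Phi (Sx)=T_{m}(x)$, we obtain (\ref{interval}) with $T_{m}$ in place of
$\Phi $. The rest of the proof of Theorem \ref{short}(a) applies unchanged,
because the $t$-density is even and strictly decreasing on $[0,\infty )$.

(c) Pinsker's inequality for $N(0,V)$ and $N(0,V/s^{2})$ gives
\begin{equation*}
\sup_{b}|G_{s}(b)-G_{1}(b)|\leq \big(q(s^{2}-1-\log s^{2})/4\big)^{1/2}.
\end{equation*}
We have $ES^{2}=1$. The digamma function satisfies
$(\log \Gamma )^{\prime }(x)\geq \log x-1/x$, so
$E\log S^{2}=(\log \Gamma )^{\prime }(m/2)-\log (m/2)\geq -2/m$. By Jensen's
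inequality, $E\sup_{b}|G_{S}(b)-G_{1}(b)|\leq (q/(2m))^{1/2}$. Both bounds in
(\ref{sandwich}) are therefore within this distance of
$\min_{\mathcal{E}}G_{1}=p_{\ast }(M)$. $\ \blacksquare $

\bigskip

\noindent \textbf{Proof of Proposition \ref{counter}: }For $\kappa ,\lambda >0$
put $w_{1}=\kappa (-1,2)^{\prime }$ and $w_{2}=(1,1)^{\prime }$. Let $R$ be the
$2\times 2$ matrix whose inverse has rows $w_{1}^{\prime }$ and
$w_{2}^{\prime }$. Let $X$ consist of $R$ followed by $m$ rows of zeros. Take
$A=R$, $J(\vartheta )=|\vartheta _{1}|+\lambda |\vartheta _{2}|$ and
\begin{equation*}
M=\{x:|x_{1}|\leq \lambda +3\kappa ,\;|x_{2}|\leq \lambda +6\kappa \}.
\end{equation*}
Then $V=I_{2}$, $W=Z$ and $\mathcal{E}=\{\pm w_{1}\pm \lambda w_{2}\}$. Each
$G_{s}$ is even. As $\lambda \rightarrow \infty $,
\begin{align*}
G_{s}(w_{1}+\lambda w_{2})& \rightarrow g_{+}(s):=\Phi (4\kappa s)^{2}, \\
G_{s}(-w_{1}+\lambda w_{2})& \rightarrow g_{-}(s):=\Phi (2\kappa s)\Phi
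(8\kappa s).
\end{align*}
So the lower bound in (\ref{sandwich}) converges to
$E\min (g_{+}(S),g_{-}(S))$, and the upper bound converges to
$\min (Eg_{+}(S),Eg_{-}(S))$. Fix $\kappa $ so large that the first limit
exceeds $\delta $.

We have $g_{+}(0)=g_{-}(0)$, and the derivatives at $0$ are positive and in the
ratio $4:5$. Hence $g_{+}<g_{-}$ for small $s>0$. For large $s$ we have
$g_{+}>g_{-}$, because
\begin{equation*}
1-g_{+}(s)\leq 2\Phi (-4\kappa s)<\Phi (-2\kappa s)\leq 1-g_{-}(s).
\end{equation*}
The function $F(s)=E[(g_{+}(S)-g_{-}(S))\boldsymbol{1}(S<s)]$ is thus negative
near $0$ and smaller than $F(\infty )$ for large $s$. Choose $s_{0}$ with
$F(s_{0})<\min (0,F(\infty ))$.

Now let $\theta =(\lambda \kappa s_{0},\lambda ^{2})^{\prime }$. The first-order
condition for $\tilde{\theta}$ reads
\begin{equation*}
R(\tilde{\theta}-\theta )=Z-S(d_{1}w_{1}+\lambda d_{2}w_{2}),
\end{equation*}
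where $|d_{j}|\leq 1$, and $d_{j}$ is the sign of $\tilde{\theta}_{j}$ if
$\tilde{\theta}_{j}\neq 0$. Fix $(Z,S)$ with $S\neq s_{0}$ and let
$\lambda \rightarrow \infty $. Multiplying by $w_{2}^{\prime }$ gives
$\tilde{\theta}_{2}=\lambda ^{2}+O(\lambda )$, so eventually $d_{2}=1$.
Multiplying by $w_{1}^{\prime }$ and using $w_{1}^{\prime }w_{2}=\kappa $ then
gives $\tilde{\theta}_{1}=\lambda \kappa (s_{0}-S)+O(1)$. So eventually $d_{1}$
is the sign of $s_{0}-S$. The coverage probability at $\theta $ therefore
converges to
\begin{equation*}
E[g_{+}(S)\boldsymbol{1}(S<s_{0})]+E[g_{-}(S)\boldsymbol{1}
(S>s_{0})]=Eg_{-}(S)+F(s_{0}).
\end{equation*}
By the choice of $s_{0}$, this is less than $\min (Eg_{+}(S),Eg_{-}(S))$. Both
inequalities of the proposition thus hold for all large $\lambda $.
$\ \blacksquare $

\section*{References}

\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}
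\setlength{\itemsep}{0pt}}

\item Amann, N. and Schneider, U. (2023). Uniform asymptotics and confidence
regions based on the adaptive Lasso with partially consistent tuning.
\emph{Econometric Theory} 39. arXiv:1810.02665.

\item Armstrong, T. B. and Koles\'{a}r, M. (2018). Optimal inference in a class
of regression models. \emph{Econometrica} 86, 655--683.

\item Aza\"{\i}s, J.-M. and Wschebor, M. (2009). \emph{Level Sets and Extrema of
Random Processes and Fields}. Wiley.

\item Donoho, D. L. (1994). Statistical estimation and optimal recovery.
\emph{Annals of Statistics} 22, 238--270.

\item Evans, L. C. and Gariepy, R. F. (1992). \emph{Measure Theory and Fine
Properties of Functions}. CRC Press.

\item Ewald, K. and Schneider, U. (2018). Uniformly valid confidence sets based
on the Lasso. \emph{Electronic Journal of Statistics} 12, 1358--1387.

\item Khudiakova, K. A., Maas, J. and Pedrotti, F. (2024).
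$L^{\infty }$-optimal transport of anisotropic log-concave measures and
exponential convergence in Fisher's infinitesimal model. arXiv:2402.04151.

\item Klartag, B. and Lehec, J. (2025). Thin-shell bounds via parallel coupling.
arXiv:2507.15495.

\item Kramlinger, P., Schneider, U. and Krivobokova, T. (2023). Uniformly valid
inference based on the Lasso in linear mixed models. \emph{Journal of
Multivariate Analysis} 198. arXiv:2204.03887.

\item Maurey, B. (1991). Some deviation inequalities. \emph{Geometric and
Functional Analysis} 1, 188--197.

\item Moreau, J.-J. (1965). Proximit\'{e} et dualit\'{e} dans un espace
hilbertien. \emph{Bulletin de la Soci\'{e}t\'{e} Math\'{e}matique de France} 93,
273--299.

\item P\"{o}tscher, B. M. and Schneider, U. (2010). Confidence sets based on
penalized maximum likelihood estimators in Gaussian regression.
\emph{Electronic Journal of Statistics} 4, 334--360.

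\item Pr\'{e}kopa, A. (1973). On logarithmic concave measures and functions.
\emph{Acta Scientiarum Mathematicarum (Szeged)} 34, 335--343.

\item Roberts, G. O. and Tweedie, R. L. (1996). Exponential convergence of
Langevin distributions and their discrete approximations. \emph{Bernoulli} 2,
341--363.

\item Rockafellar, R. T. (1970). \emph{Convex Analysis}. Princeton University
Press.

\item Schneider, U. (2016). Confidence sets based on thresholding estimators in
high-dimensional Gaussian regression models. \emph{Econometric Reviews} 35.
arXiv:1308.3201.

\item Tibshirani, R. (1996). Regression shrinkage and selection via the lasso.
\emph{Journal of the Royal Statistical Society, Series B} 58, 267--288.

\end{list}

\end{document}
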